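\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{auxremark}[equation]{Remark}
\newenvironment{remark}{\begin{auxremark}}{\hfill$\diamondsuit$\end{auxremark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Sharp constants outside a ball.]{Ornstein-Uhlenbeck pinball: sharp Poincar\'e and logarithmic Sobolev constants outside a ball.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Gaussian measure $e^{-\lambda|x|^2}dx$ conditioned to avoid a ball $B(y,r)$ of $\R^d$, $d\geq2$. We prove that its Poincar\'e constant is maximal exactly when $y=0$. This gives the bound $C_+(\frac1\lambda+\frac{r^2}d)$ conjectured by Boissard, Cattiaux, Guillin and Miclo, with the optimal constant $C_+=2$. We also show that, up to universal factors and for all values of the parameters, the Poincar\'e constant equals $\frac1\lambda+\frac{r^2}{d+\lambda r|y|}$ and the logarithmic Sobolev constant equals $\frac1\lambda+\frac{r(r+|y|)}{d}$.
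\end{abstract}

\maketitle

\section{Introduction.}

Let $d\geq2$, $\lambda,r>0$ and $y\in\R^d$. The Ornstein-Uhlenbeck pinball with one obstacle is the diffusion with generator $\frac12\Delta-\lambda\langle x,\nabla\rangle$ in $D=\{|x-y|>r\}$, normally reflected on $\partial D$. Its reversible probability measure is
$$\mu_{\lambda,y,r}(dx)\ \propto\ \one_D(x)\,e^{-\lambda|x|^2}\,dx\,.$$
We denote by $C_P(\lambda,y,r)$ and $C_{LS}(\lambda,y,r)$ the best constants in
$$\Var(f)\leq C_P\int|\nabla f|^2\,d\mu_{\lambda,y,r}\,,\qquad \Ent(f^2)\leq C_{LS}\int|\nabla f|^2\,d\mu_{\lambda,y,r}\,.$$
They govern the convergence of the process to equilibrium, in variance and in entropy. Both satisfy the scaling relation
\begin{equation}\label{eqhomo}
C(\lambda,y,r)=\frac1{2\lambda}\,C\big(\tfrac12,\sqrt{2\lambda}\,y,\sqrt{2\lambda}\,r\big)\,.
\end{equation}

The boundary of $D$ is concave, so the Bakry-Emery criterion does not apply. Behind the obstacle the drift presses the particle against the boundary, and for a cube this is known to make $C_P$ exponentially large \cite{BCGM}. For a ball, Boissard, Cattiaux, Guillin and Miclo proposed the following.

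\begin{conj}[\cite{BCGM}]
For some universal $C_+$, the bound $C_P(1,y,r)\leq C_+(1+r^2/d)$ holds whatever $d$, $y$ and $r$.
\end{conj}

They proved it when $4|y|^2(1+r^2/d)\leq1$, when $r\leq\frac12\sqrt{(d-1)/2}$, and when $d=2$ and $|y|>1+r+c(1+\sqrt r)$. For $d\geq3$ they obtained a bound uniform in $y$, which is polynomial in $r$ for distant obstacles but exponential in $r^2$ in general. They also gave the lower bound $c_d\,(1+r/(|y|\vee1))$. Our references are to the preprint \cite{BCGM}; an expanded version was published as \cite{BCGM18}. The centered case belongs to the theory of radial measures \cite{Bob,BJM,CGW}, see also \cite{BJ}. One dimensional measures motivated by the conjecture are studied in \cite{KT}. To our knowledge the conjecture has remained open.

We prove it in a stronger form: the centered obstacle is the worst one.

\begin{theorem}\label{thmworst}
For all $d\geq2$, $\lambda,r>0$ and $y\neq0$,
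$$C_P(\lambda,y,r)<C_P(\lambda,0,r)\,,\qquad\text{and}\qquad \frac{r^2}{d-1}\leq C_P(\lambda,0,r)\leq\frac1\lambda+\frac{r^2}{d-1}\,.$$
Consequently
$$\sup_{y,r}\ \frac{C_P(1,y,r)}{1+r^2/d}=\frac d{d-1}\,,$$
so that the conjecture is true and the best universal constant is $C_+=2$.
\end{theorem}

The second result gives the order of $C_P$ for every position of the obstacle.

\begin{theorem}\label{thmorder}
Let $b=\max(d-1,\,\lambda r|y|-\frac32)$. Then
$$\max\Big(\frac1{2\lambda}\,,\,\frac{r^2}{d+2\lambda r|y|}\Big)\leq C_P(\lambda,y,r)\leq\frac{\max(1,2/b)}{2\lambda}+\frac{r^2}b\leq\frac1\lambda+\frac{7\,r^2}{d+2\lambda r|y|}\,.$$
The two extreme terms are within a factor $9$ of each other.
\end{theorem}

In particular $C_P$ is of order $1/\lambda$ whenever $|y|\geq r$, however large the ball is. The logarithmic Sobolev inequality, mentioned in \cite{BCGM} as a further problem, behaves in the opposite way: its constant blows up as the obstacle moves away.

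\begin{theorem}\label{thmLS}
There are universal constants $c,C>0$ such that, for all $d,\lambda,y,r$,
$$c\,\Big(\frac1\lambda+\frac{r(r+|y|)}d\Big)\leq C_{LS}(\lambda,y,r)\leq C\,\Big(\frac1\lambda+\frac{r(r+|y|)}d\Big)\,.$$
\end{theorem}

We now fix the notation. By \eqref{eqhomo} we may take $\lambda=\frac12$. After a translation and a rotation the measure becomes
$$\mu(dx)\ \propto\ \one_{|x|>r}\,e^{-|x|^2/2+hx_1}\,dx\,,\qquad h=|y|\,.$$
We write $\cE(f)=\mu(|\nabla f|^2)$. Test functions are smooth on $\R^d$ and constant outside a compact set; they are dense in $H^1(\mu)$. Put $x=\rho\,\omega$ with $\omega\in S^{d-1}$, and $t=\omega_1$. Let $\pi_0$ be the uniform probability on $S^{d-1}$ and let $\pi_\kappa=Z(\kappa)^{-1}e^{\kappa t}\pi_0$ be the von Mises-Fisher law. Then
\begin{equation}\label{eqpolar}
\mu=p(\rho)\,d\rho\ \pi_{h\rho}(d\omega)\,,\qquad p(\rho)\ \propto\ \one_{\rho>r}\,\rho^{d-1}e^{-\rho^2/2}Z(h\rho)\,.
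\end{equation}

Section \ref{seccentre} studies the ground state of the centered problem, with the dimension treated as a real parameter. Section \ref{secsphere} contains two inequalities for $\pi_\kappa$. In section \ref{secdecomp} we decompose the variance along \eqref{eqpolar}. This is in the spirit of Bobkov \cite{Bob} and of the two-scale method \cite{GOVW}, whereas \cite{BCGM} conditions on $x_1$. Since $\rho$ and $\omega$ are not independent, a cross term appears, and it has to be absorbed with no loss. We do this by using the centered ground state to interpolate between the two spherical inequalities. Section \ref{seclower} completes the proofs of Theorems \ref{thmworst} and \ref{thmorder}, and section \ref{secLS} proves Theorem \ref{thmLS}.

\section{The centered ball, in a real dimension.}\label{seccentre}

For a real $b\geq1$ let $w(\rho)=\rho^be^{-\rho^2/2}$ and
\begin{equation}\label{eqLambda}
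\Lambda=\Lambda_b=\inf_u\ \frac{\int_r^\infty\big(u'^2+b\rho^{-2}u^2\big)\,w}{\int_r^\infty u^2\,w}\,.
\end{equation}
For $b=d-1$ and $h=0$ this is the Rayleigh quotient of $u(\rho)\,\omega_1$. Since the weight is Gaussian, the embedding of $H^1(w)$ in $L^2(w)$ is compact. So $\Lambda>0$, and the infimum is attained at a smooth $g>0$ with
\begin{equation}\label{eqg}
g''+\Big(\frac b\rho-\rho\Big)g'-\frac b{\rho^2}\,g=-\Lambda g\,,\qquad g'(r)=0\,.
\end{equation}
The function $\sigma=\rho g'/g$ thus solves
\begin{equation}\label{eqric}
\rho\,\sigma'=(1-\sigma)(b+\sigma)+\rho^2(\sigma-\Lambda)\,,\qquad\sigma(r)=0\,.
\end{equation}

\begin{proposition}\label{propcentre}
We have $0\leq\sigma<\Lambda<1$ on $[r,\infty)$, and
$$\frac{r^2}b\leq\frac1{\Lambda_b}\leq\frac{r^2+\max(2,b)}b\,.$$
\end{proposition}

\begin{proof}
Since $\int_r^\infty\rho^2w=(b+1)\int_r^\infty w+r\,w(r)$, the choice $u=\rho$ gives $\Lambda<1$. The choice $u=1$ gives $\Lambda\leq b/r^2$.

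The functions $wg'$ and $w(\rho g'-g)$ are integrable on $(r,\infty)$ by the Cauchy-Schwarz inequality. The first one vanishes at $r$, and its derivative $(b\rho^{-2}-\Lambda)wg$ changes sign at most once, from $+$ to $-$. If it became negative it would stay below a negative constant, so $\sigma\geq0$. The second one has derivative $(1-\Lambda)\rho wg>0$, so it is negative, that is $\sigma<1$. If $\sigma$ reached $\Lambda$, then \eqref{eqric} would give $\sigma'>0$ and $\sigma'\geq\rho(\sigma-\Lambda)$ from that point on, and $\sigma$ would be unbounded. Hence $\sigma<\Lambda$.

Finally let $\ell=b/(r^2+\max(2,b))$, $z=r^2/\rho^2$ and $s=\ell(1-z)$. Expand $\int(u'-su/\rho)^2w\geq0$ and integrate by parts. The numerator in \eqref{eqLambda} is at least
$$\int_r^\infty\big[(1-s)(b+s)+\rho^2s-\rho s'\big]\,\rho^{-2}u^2\,w\,.$$
The bracket is at least $\ell\rho^2+\{b(1-\ell+\ell z)-\ell r^2-2\ell z\}$. The term in braces is affine in $z$, and nonnegative at $z=0$ and at $z=1$. Hence $\Lambda\geq\ell$.
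\end{proof}

\section{Estimates on the spheres.}\label{secsphere}

In this section $\kappa>0$, $\pi=\pi_\kappa$, and $\nabla_S$ is the gradient on $S^{d-1}$. For $n\geq1$ and functions of $t\in[-1,1]$ set
$$\langle F\rangle_n=\int_{-1}^1F\,(1-t^2)^{\frac n2-1}e^{\kappa t}\,dt\,,\qquad L_nF=(1-t^2)F''+\big(\kappa(1-t^2)-nt\big)F'\,.$$
Then $\langle F\,L_nF\rangle_n=-\langle(1-t^2)F'^2\rangle_n$, and
\begin{equation}\label{eqcomm}
(L_nF)'=L_{n+2}F'-(n+2\kappa t)F'\,.
\end{equation}
On functions of $t$ alone, which we call zonal, the generator of $\pi$ acts as $L_{d-1}$.

\subsection{Moments.} Define the following functions of $\kappa$:
$$m=\pi(t)\,,\qquad v=\Var_\pi(t)=\frac{dm}{d\kappa}\,,\qquad M=\kappa m\,,\qquad\zeta=\frac{\kappa v}m\,.$$
The mean $m$ is a ratio of Bessel functions, and bounds such as the next ones are classical \cite{Amos}.

\begin{lemma}\label{lemmom}
We have
\begin{equation}\label{eqmom}
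\pi(1-t^2)=\frac{(d-1)m}\kappa\,,\qquad\frac\kappa m=M+d-1+\zeta\,.
\end{equation}
Moreover $0<\zeta<1$ and $\frac\kappa{\kappa+d}\leq m<\frac\kappa d$. In particular $\kappa-d\leq M<\kappa^2/d$ and $v\leq1/\kappa$.
\end{lemma}

\begin{proof}
Both identities are rewritings of $\pi(L_{d-1}t)=0$. The derivative of $\pi_\kappa(t^2)$ in $\kappa$ is $\Cov_\pi(t^2,t)=\Cov_\pi(t^2,|t|\tanh\kappa|t|)$. This is positive, since both functions increase with $|t|$. So $m/\kappa$ decreases from its limit $1/d$ at $0$, with a negative derivative, which means $\zeta<1$. The second identity then gives $\kappa/m\leq\kappa+d$.
\end{proof}

\subsection{One dimensional forms.} Let
$$B_{n,j}(F)=\big\langle(1-t^2)F'^2+j\kappa tF^2\big\rangle_n\,,$$
for $F\in C^1(-1,1)$ such that $F$ and $\sqrt{1-t^2}\,F'$ are bounded. Put
$$\nu_0=\frac{(d-1)\kappa^2}{d(d+1)+\kappa^2}\,,\qquad\nu_1=(\kappa-d-2)_+\,.$$

\begin{lemma}\label{lemB}
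\begin{enumerate}
\item If $0<j<n$, then $B_{n,j}(F)\geq j(n-j)n^{-2}\kappa^2\,\langle(1-t^2)F^2\rangle_n$.
\item If $n=d+1$ and $j\in\{1,2\}$, then $B_{n,j}(F)\geq\nu_1\langle F^2\rangle_n$.
\item If $n=d+1$, then $B_{n,2}(F)\geq\nu_0\langle F^2\rangle_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a polynomial $W$, expanding $\langle(1-t^2)(F'+WF)^2\rangle_n\geq0$ gives $B_{n,j}(F)\geq\langle UF^2\rangle_n$, where
$$U=(1-t^2)\big(W'+W(\kappa-W)\big)+t\,(j\kappa-nW)\,.$$

(1) Take $W=j\kappa/n$.

(2) By (1) we may assume $\nu_1=\kappa-n-1>0$. Take $W=(j\kappa-\nu_1t)/n$ and set $a=(n+1)/n$. Then $U-\nu_1=(1-t^2)\big(W(\kappa-W)-a\nu_1\big)$. As $n\geq3$, both $W$ and $\kappa-W$ are at least $(\kappa-\nu_1)/n=a$. So their product is at least $a(\kappa-a)\geq a\nu_1$.

(3) Take $W=2\kappa/n+\epsilon$, with
$$\epsilon=-\frac{\nu_0t}n-\alpha(1-t^2)\,,\qquad\alpha=\frac{(n-4)\kappa\nu_0}{n^2(n+2)}\,.$$
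This value of $\alpha$ cancels the term linear in $t$ outside $\epsilon^2$, and we get
$$\frac{U-\nu_0}{1-t^2}=\frac{2(n-2)\kappa^2}{n^2}-\frac{n+1}n\,\nu_0-\frac{(n-4)\kappa\alpha}n\,(1-t^2)-\epsilon^2\,.$$
Let $S=\kappa^2\nu_0/n^2$. Since $(n-2)\kappa^2=\nu_0(n(n-1)+\kappa^2)$, the first two terms add up to $2S+(n-3)\nu_0/n\geq2S$. The third one is at most $S$ in absolute value, because $(n-4)^2\leq n(n+2)$. Since $\nu_0\leq\kappa^2/n$ and $\nu_0\leq n-2\leq n^2/8$, we have $\epsilon^2\leq2\nu_0^2/n^2+2\alpha^2\leq\frac23S+\frac14S$. Hence $U\geq\nu_0$.
\end{proof}

\subsection{Two inequalities for $\pi_\kappa$.} Define
$$Q(\phi)=\pi(|\nabla_S\phi|^2)-(d-1)\,\pi(\phi^2)\,.$$
We split $\phi=\phi_0+\phi_1$, where $\phi_0=\pi(\phi\,|\,t)$ is the zonal part of $\phi$.

\begin{proposition}\label{propsphere}
Let $\phi$ be smooth on $S^{d-1}$ with $\pi(\phi)=0$. Then
\begin{align}
Q(\phi)&\geq\max(\nu_0,\nu_1)\,\pi(\phi_0^2)+\nu_1\,\pi(\phi_1^2)\,,\label{eqS0}\\
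Q(\phi)-\kappa\,\pi(t\phi^2)&\geq\frac Mv\,\big(\pi(t\phi)\big)^2\,.\label{eqS1}
\end{align}
\end{proposition}

\begin{proof}
All the quadratic forms involved split along $\phi_0+\phi_1$, and $\pi(t\phi_1)=0$. We may thus treat the two parts separately.

\emph{The non zonal part.} Write $\omega=(t,\sqrt{1-t^2}\,\xi)$ with $\xi\in S^{d-2}$, and $\phi_1=\sqrt{1-t^2}\,F(t,\xi)$. Since $\phi_1$ vanishes at the poles, $F$ and $\sqrt{1-t^2}\,\partial_tF$ are bounded. As $\phi_1$ has mean zero in $\xi$, the Poincar\'e inequality on $S^{d-2}$ (which is not needed if $d=2$) and an integration by parts in $t$ give
\begin{align*}
\pi(|\nabla_S\phi_1|^2)&\geq\pi\big((1-t^2)(\partial_t\phi_1)^2+(d-2)F^2\big)\\
&=\pi\big((1-t^2)^2(\partial_tF)^2+(d-1+\kappa t)\,\phi_1^2\big)\,.
\end{align*}
This gives \eqref{eqS1} for $\phi_1$. It also shows that $Q(\phi_1)$ is at least the average over $\xi$ of $B_{d+1,1}(F(\cdot,\xi))/\langle1\rangle_{d-1}$. So \eqref{eqS0} for $\phi_1$ follows from Lemma \ref{lemB}(2).

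\emph{The zonal part.} The minimizers used below exist by compactness. They are smooth on the sphere by elliptic regularity, and therefore smooth functions of $t\in[-1,1]$.

Let $\beta$ be the minimum of $Q$ over zonal functions of mean $0$ and variance $1$, attained at $\phi$. Then $-L_{d-1}\phi=(d-1+\beta)\phi$. By \eqref{eqcomm}, $-L_{d+1}\phi'+2\kappa t\phi'=\beta\phi'$. Hence $B_{d+1,2}(\phi')=\beta\langle\phi'^2\rangle_{d+1}$, and Lemma \ref{lemB} gives $\beta\geq\max(\nu_0,\nu_1)$.

Now let $\beta$ be the minimum, over the same set, of the difference between the two sides of \eqref{eqS1}. Suppose $\beta<0$. A minimizer satisfies, for some constants $a_0$ and $a_1$,
$$-L_{d-1}\phi-(d-1+\kappa t+\beta)\,\phi=a_0+a_1t\,.$$
Differentiate twice, using \eqref{eqcomm}. The terms in $\phi'$ cancel, and
$$-L_{d+3}\phi''+3\kappa t\,\phi''+(d+1-\beta)\,\phi''=0\,.$$
Since $B_{d+3,3}\geq0$, we get $\phi''=0$. So $\phi$ is a multiple of $t-m$. But for $\phi=t-m$,
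$$-L_{d-1}\phi-(d-1+\kappa t)\,\phi=(d-1)m-\kappa+Mt\,,$$
so that both sides of \eqref{eqS1} equal $Mv$. This contradicts $\beta<0$.
\end{proof}

\begin{remark}
By \eqref{eqS0}, the spectral gap of $\pi_\kappa$ satisfies
\begin{equation}\label{eqgap}
\mathrm{gap}(\pi_\kappa)\geq\max(d-1,\kappa-3)\geq\kappa/4\,.
\end{equation}
Earlier estimates of this gap can be found in \cite{LMZ}. What we need for Theorem \ref{thmworst} is the precise gain $\nu_0$, together with \eqref{eqS1}.
\end{remark}

\section{An upper bound for a general $y$ by decomposition of variance.}\label{secdecomp}

We shall use the following form of the Chen-Wang estimate \cite{CW}.

\begin{lemma}\label{lemCW}
Let $\eta>0$ be smooth on $[r,\infty)$, with $\eta p\to0$ at infinity. Assume that $\psi=-(\eta p)'/p$ satisfies $\psi'>0$. Then $\Var_p(F)\leq\int F'^2\,\frac\eta{\psi'}\,p$ for all smooth bounded $F$.
\end{lemma}

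\begin{proof}
For $a<a'$ we have $(F(a')-F(a))^2\leq(\psi(a')-\psi(a))\int_a^{a'}F'^2/\psi'$. Integrate against $p(a)p(a')$ over $\{a<a'\}$. The left side gives $\Var_p(F)$. On the right, $F'^2(u)/\psi'(u)$ receives the weight
$$\iint_{a<u<a'}\big(\psi(a')-\psi(a)\big)\,p(a)p(a')\,da\,da'=(\eta p)(u)-(\eta p)(r)\int_u^\infty p\ \leq\ (\eta p)(u)\,.\qedhere$$
\end{proof}

The next statement says that moving the obstacle away from the origin is at least as favourable as raising the dimension.

\begin{theorem}\label{thmkey}
Let $h>0$. Assume that either $b=d-1$, or $b=(hr-3)/2>d-1$. Then $C_P(\mu)\leq1/\Lambda_b$. In the first case the inequality is strict.
\end{theorem}

The proof occupies the rest of this section. Let $\Lambda,g,\sigma$ be the objects of section \ref{seccentre} for this $b$. The quantities $\pi,m,v,M,\zeta,\nu_0,\nu_1,Q$ are evaluated at $\kappa=h\rho$, and primes denote derivatives in $\rho$. Put
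$$\delta=b-(d-1)\,,\qquad N=d+1+M\,,\qquad\vartheta=\sigma+(1-\sigma)\frac bN\,.$$
We claim that, for all $\rho\geq r$,
\begin{equation}\label{eqparam}
\delta\leq\min(M,\nu_1)\qquad\text{and}\qquad\max(\nu_0,\nu_1)-\delta>\frac{bM}N\,.
\end{equation}
In the first case $\delta=0$, and $\nu_0>bM/N$ because $M<\kappa^2/d$. In the second case $\kappa\geq2b+3$, so $\nu_1\geq b+\delta$, and $M\geq\kappa-d\geq\nu_1$. This proves \eqref{eqparam}.

For a test function $f$, let
$$\bar f(\rho)=\pi\big(f(\rho\,\cdot)\big)\,,\qquad\phi=f-\bar f\,,\qquad k(\rho)=\pi(t\phi)\,.$$
Then
\begin{equation}\label{eqdecomp}
\Var_\mu(f)=\mu(\phi^2)+\Var_p(\bar f)\,,\qquad\bar f'=\pi(\partial_\rho f)+hk\,.
\end{equation}

\subsection{Using the centered ground state.} By \eqref{eqdecomp},
$$\pi(|\nabla f|^2)=(\bar f'-hk)^2+\Var_\pi(\partial_\rho f)+\rho^{-2}\pi(|\nabla_S\phi|^2)\,.$$
Expanding $\Var_\pi(\partial_\rho f-\sigma f/\rho)\geq0$ and using $\pi(\phi)=0$, we get
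$$\Var_\pi(\partial_\rho f)\geq\pi\Big(\frac\sigma\rho\,\partial_\rho(\phi^2)-\frac{\sigma^2}{\rho^2}\,\phi^2\Big)\,.$$
Integrate against $p$, and integrate by parts along each ray, where the density is $\rho^{d-1}e^{-\rho^2/2+h\rho t}$. There is no boundary term since $\sigma(r)=0$. With \eqref{eqric} this yields
\begin{align*}
\int\Var_\pi(\partial_\rho f)\,p&\geq\int\big[-\rho\sigma'+\sigma-\sigma^2-(d-1)\sigma+\rho^2\sigma-\sigma\kappa t\big]\,\frac{\phi^2}{\rho^2}\,d\mu\\
&=\int\big[\Lambda\rho^2-(d-1)-(1-\sigma)\delta-\sigma\kappa t\big]\,\frac{\phi^2}{\rho^2}\,d\mu\,.
\end{align*}
Therefore
\begin{equation}\label{eqstep1}
\cE(f)-\Lambda\,\mu(\phi^2)\geq\int\big\{(\bar f'-hk)^2+\rho^{-2}J\big\}\,p\,,
\end{equation}
where
$$J=\sigma\big[Q(\phi)-\kappa\,\pi(t\phi^2)\big]+(1-\sigma)\big[Q(\phi)-\delta\,\pi(\phi^2)\big]\,.$$

\subsection{Absorbing the cross term.} Recall that $0\leq\sigma<1$. Apply \eqref{eqS1} to the first bracket of $J$. Apply \eqref{eqS0} and \eqref{eqparam} to the second one. Since $k^2\leq v\,\pi(\phi_0^2)$,
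\begin{equation}\label{eqJ}
J\geq\sigma\,\frac Mv\,k^2+(1-\sigma)\,\frac{bM}N\,\pi(\phi_0^2)\geq\vartheta\,\frac Mv\,k^2\,.
\end{equation}
As $M/(v\rho^2)=h^2/\zeta$, the integrand in \eqref{eqstep1} is at least $(\bar f'-hk)^2+\frac\vartheta\zeta(hk)^2$. Minimizing over the value of $hk$, we obtain
\begin{equation}\label{eqstep2}
\cE(f)-\Lambda\,\mu(\phi^2)\geq\int\frac{\bar f'^2}{1+\zeta/\vartheta}\ p\,.
\end{equation}

\subsection{The radial marginal.} It remains to bound $\Lambda\Var_p(\bar f)$ by the right side of \eqref{eqstep2}. We apply Lemma \ref{lemCW} with
$$\eta=m\,G\,,\qquad G=g'+\frac{bg}\rho=(b+\sigma)\,\frac g\rho\,.$$
This function is positive and bounded, because $0\leq\sigma<1$. By \eqref{eqg}, $G'=\rho g'-\Lambda g=-(\Lambda-\sigma)g$. By \eqref{eqpolar} and \eqref{eqmom},
\begin{equation}\label{eqp}
\frac{p'}p=\frac{d-1+M}\rho-\rho\,,\qquad m'=\frac{m\zeta}\rho\,,\qquad\frac{(mp)'}p=h-\rho m\,.
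\end{equation}
Hence $\psi=-(\eta p)'/p=(b+\Lambda)\,mg-hG$, and
$$\psi'=\frac{mg}\rho\,\Big[(b+\Lambda)(\zeta+\sigma)+\frac\kappa m\,(\Lambda-\sigma)\Big]\,.$$
Substituting the value of $\kappa/m$ given in \eqref{eqmom}, we find
$$\frac{\psi'}\eta=\Lambda+\zeta+(\Lambda-\sigma)\,\frac{M-\delta+2\zeta}{b+\sigma}\,.$$
Now $N-b=M-\delta+2$, with $M\geq\delta$ and $\zeta<1$. It follows that
$$M-\delta+2\zeta\geq\zeta\,(N-b)\,,\qquad b+\sigma\leq b+\sigma(N-b)=N\vartheta\,.$$
Since $\sigma<\Lambda<1$, we conclude that
\begin{equation}\label{eqstep3}
\frac{\psi'}\eta\geq\Lambda+\zeta\,\frac{N\vartheta+(\Lambda-\sigma)(N-b)}{N\vartheta}=\Lambda+\zeta\,\frac{b+\Lambda(N-b)}{N\vartheta}>\Lambda\Big(1+\frac\zeta\vartheta\Big)\,.
\end{equation}
Lemma \ref{lemCW} gives the required bound. With \eqref{eqdecomp} and \eqref{eqstep2}, we have proved that $\Lambda\Var_\mu(f)\leq\cE(f)$.

\subsection{Strictness.} Let $b=d-1$, so that $\delta=0$. In \eqref{eqJ}, keep the strict inequality of \eqref{eqparam}, and the lower bound on $Q(\phi_1)$ that comes from Lemma \ref{lemB}(1). Together with the strict inequality in \eqref{eqstep3}, this gives
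$$\cE(f)-\Lambda\Var_\mu(f)\geq\mu\big(A\,\bar f'^2+A_0\,\phi_0^2+A_1\,\phi_1^2\big)\,,$$
with almost everywhere positive weights $A,A_0,A_1$ that do not depend on $f$. By density and Fatou's lemma this holds for all $f\in H^1(\mu)$. The embedding of $H^1(\mu)$ in $L^2(\mu)$ is compact: extend functions across the sphere and use the Gaussian case. So $C_P(\mu)$ is attained by a non constant $f$, for which the right side is positive. This completes the proof of Theorem \ref{thmkey}.\qed

\section{Lower bounds, and proofs of the first two theorems.}\label{seclower}

\begin{proof}[Proof of Theorem \ref{thmworst}]
Take $b=d-1$. Letting $h\to0$ in $\Lambda\Var_\mu(f)\leq\cE(f)$, for a fixed $f$, gives $C_P(\frac12,0,r)\leq1/\Lambda_{d-1}$. The function $g(\rho)\,\omega_1$ shows that equality holds. The stated inequalities now follow from Theorem \ref{thmkey}, Proposition \ref{propcentre} and \eqref{eqhomo}. Finally $1+\frac{r^2}{d-1}\leq\frac d{d-1}(1+\frac{r^2}d)$, and the factor $\frac d{d-1}$ is approached for $y=0$ and $r\to\infty$.
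\end{proof}

\begin{remark}
For $y=0$, the upper bound also follows from Bobkov's argument, see \cite{BJM,CGW}. It appears in \cite[Proposition 2.1]{BCGM} with $d$ in place of $d-1$. Since the spectral gap of $S^{d-1}$ is $d-1$, that value has to be corrected, as our lower bound confirms. The order of magnitude is not affected.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmorder}]
Under the scaling \eqref{eqhomo}, $2\lambda r|y|$ becomes $hr$. The first upper bound thus follows from Theorem \ref{thmkey} (or its limit as $h\to0$) and Proposition \ref{propcentre}. The second one follows from $d+hr\leq(b+1)+(2b+3)\leq7b$.

For the lower bound use $f=x_2$, which is centered and has energy $1$. Given the other coordinates, $x_2$ is a standard Gaussian variable conditioned on $|x_2|$ exceeding some level. Hence $\mu(x_2^2)\geq1$. Also, for $h>0$, Lemma \ref{lemmom} gives
$$\mu(x_2^2)=\int\rho^2\,\frac{\pi(1-t^2)}{d-1}\,p=\int\rho^2\,\frac m\kappa\,p\geq\int\frac{\rho^2}{d+h\rho}\,p\geq\frac{r^2}{d+hr}\,.$$
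The case $h=0$ follows by continuity.
\end{proof}

\section{The logarithmic Sobolev inequality.}\label{secLS}

We prove Theorem \ref{thmLS}, that is, $C_{LS}(\mu)$ is of order
$$K=1+\frac{r(r+h)}d\,.$$
Here $c$ and $C$ denote positive universal constants that may change from line to line. We use the following standard facts, see \cite{BGL,Wang}.
\begin{itemize}
\item $C_{LS}\geq2C_P$, and $C_{LS}(\pi_0)=2/(d-1)$.
\item (Bakry-Emery) If $\mathrm{Ric}+\nabla^2V\geq a>0$ on a convex domain, then the probability proportional to $e^{-V}$ on this domain has $C_{LS}\leq2/a$.
\item (Holley-Stroock) The entropy is homogeneous and monotone in the reference measure. Multiplying the density by $e^V$ multiplies $C_{LS}$ by at most $e^{\mathrm{osc}\,V}$.
\item (Rothaus) $\Ent(f^2)\leq\Ent((f-\int f)^2)+2\Var(f)$.
\end{itemize}
We also use the usual localization. If $\chi_1^2+\chi_2^2=1$ and $f_i=\chi_if$, then
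\begin{equation}\label{eqIMS}
\Ent(f^2)\leq\sum_i\Ent(f_i^2)\,,\qquad\sum_i|\nabla f_i|^2=|\nabla f|^2+f^2\sum_i|\nabla\chi_i|^2\,.
\end{equation}
For the upper bound we may assume $h>0$, by continuity.

\subsection{On the spheres.} That $C_{LS}(\pi_\kappa)$ is bounded in $\kappa$ is due to Zhang, Qian and Ma \cite{ZQM}. We also need the dependence on $d$.

\begin{lemma}\label{lemLSsphere}
For all $\kappa\geq0$, $C_{LS}(\pi_\kappa)\leq C/d$.
\end{lemma}

\begin{proof}
The Bakry-Emery curvature of $\pi=\pi_\kappa$ is $d-2+\kappa t$. For $\kappa\leq(d-1)/4$ this gives the result if $d\geq3$. If $d=2$, use Holley-Stroock instead.

Let $\kappa>(d-1)/4$. Use \eqref{eqIMS} with two fixed functions of $t$, such that $f_1$ is supported in $A=\{t\geq\frac1{20}\}$ and $f_2$ in $\{t\leq\frac1{10}\}$. The cap $A$ is convex, and the curvature on it is at least $\kappa/20$. Moreover $\pi(A)\geq m-\frac1{20}\geq\frac1{20}$, since $m\geq\frac19$. Hence
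$$\Ent_\pi(f_1^2)=\pi(A)\Ent_{\pi(\cdot|A)}(f_1^2)+\pi(f_1^2)\log\frac1{\pi(A)}\leq\frac{40}\kappa\,\pi(|\nabla_Sf_1|^2)+3\,\pi(f_1^2)\,.$$
Next let $u=f_2\sqrt{d\pi/d\pi_0}$. An integration by parts gives
$$\pi(|\nabla_Sf_2|^2)=\pi_0(|\nabla_Su|^2)+\pi(Uf_2^2)\,,\qquad U=\frac{\kappa^2(1-t^2)}4-\frac{(d-1)\kappa t}2\,,$$
and $U\geq\kappa(d-1)/100$ on $\{t\leq\frac1{10}\}$. Since $\log(d\pi/d\pi_0)\geq-2\kappa$,
$$\Ent_\pi(f_2^2)\leq\frac2{d-1}\,\pi_0(|\nabla_Su|^2)+2\kappa\,\pi(f_2^2)\leq\frac{200}{d-1}\,\pi(|\nabla_Sf_2|^2)\,.$$
Altogether $\Ent_\pi(f^2)\leq\frac Cd\,\pi(|\nabla_Sf|^2)+C\,\pi(f^2)$. We conclude by Rothaus' lemma and \eqref{eqgap}.
\end{proof}

\subsection{A weighted inequality.}

\begin{lemma}\label{lemweight}
For every test function $f$,
$$\Ent_\mu(f^2)\leq C\int\Big(1+\frac{\rho(\rho+h)}d\Big)\,|\nabla f|^2\,d\mu\,.$$
\end{lemma}

\begin{proof}
We first check that $C_{LS}(p)\leq2$. Let $Y=\kappa^2v=\zeta M$. By \eqref{eqmom}, $Y=\kappa^2-M^2-(d-1)M$. Since $\kappa\,dM/d\kappa=M+Y$, we get
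$$\kappa\,\frac{dY}{d\kappa}=(d-1)M-(2M+d-3)\,Y\,.$$
At a point where $Y=d-1$ we would have $M>d-1$, and the right side $(d-1)(3-d-M)$ would be negative. As $Y$ starts from $0$, it stays below $d-1$. So $-(\log p)''=1+(d-1-Y)/\rho^2\geq1$, and the Bakry-Emery criterion applies.

Put $u(\rho)=\pi(f^2)^{1/2}$. Then
$$\Ent_\mu(f^2)=\int\Ent_\pi(f^2)\,p+\Ent_p(u^2)\leq\int\big(\Ent_\pi(f^2)+2u'^2\big)\,p\,,$$
and $2uu'=2\pi(f\partial_\rho f)+h\Cov_\pi(f^2,t)$. For every real $a$,
$$\log\pi\big(e^{a(t-m)}\big)\leq4a^2/\kappa\,.$$
Indeed, for $|a|\leq\kappa/2$ this follows from Taylor's formula and the bound $v(\kappa')\leq1/\kappa'$. Otherwise it follows from $|t-m|\leq2$. The variational formula for the entropy then gives $\Cov_\pi(f^2,t)^2\leq\frac{16}\kappa\,u^2\Ent_\pi(f^2)$. Hence
$$u'^2\leq2\,\pi\big((\partial_\rho f)^2\big)+\frac{8h}\rho\,\Ent_\pi(f^2)\,.$$
By Lemma \ref{lemLSsphere}, $\Ent_\pi(f^2)\leq\frac Cd\,\rho^2\,\pi(|\nabla f|^2)$, and the result follows.
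\end{proof}

\subsection{Localizing around the obstacle.} Let $R=2r+\frac1{1+h}$, so that $1+R(R+h)/d\leq8K$. Let $f$ be centered. Use \eqref{eqIMS} with radial functions such that $\chi_1=1$ for $\rho\leq R/2$, $\chi_1=0$ for $\rho\geq R$, and $|\nabla\chi_i|\leq C/R$.

Lemma \ref{lemweight} gives $\Ent_\mu(f_1^2)\leq CK\,\cE(f_1)$. The function $f_2$ vanishes near the obstacle, and we extend it by $0$ inside. The Gaussian logarithmic Sobolev inequality and the monotonicity of the entropy give $\Ent_\mu(f_2^2)\leq2\,\cE(f_2)$. In view of Rothaus' lemma and of $C_P(\mu)\leq2K$, the bound $C_{LS}(\mu)\leq CK$ will follow from
\begin{equation}\label{eqhardy}
\mu\big(f^2\,\one_{\rho\leq R}\big)\leq CR^2\,\cE(f)\,.
\end{equation}

If $R\geq\frac15$, this is a consequence of $C_P(\mu)\leq2+r^2$. Otherwise $h>4$, $hR\geq\frac45$ and $C_P(\mu)\leq3$. Write $f=\bar f+\phi$ as in section \ref{secdecomp}. By \eqref{eqgap}, $\pi(\phi^2)\leq\frac{4\rho}h\,\pi(|\nabla f|^2)$. This has two consequences. First,
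$$\mu\big(\phi^2\,\one_{\rho\leq R}\big)\leq5R^2\,\cE(f)\,.$$
Second, $h^2k^2\leq h^2v\,\pi(\phi^2)\leq4\,\pi(|\nabla f|^2)$, so that $\int\bar f'^2p\leq C\,\cE(f)$ by \eqref{eqdecomp}.

Now $d-1+M\geq\max(1,\kappa-1)\geq\kappa/2$. So \eqref{eqp} gives $p'\geq\frac h4\,p$ on $[r,1]$. For $F=(1-\rho)\bar f$, an integration by parts yields $\int_r^1F^2p\leq\frac8h\int_r^1|FF'|\,p$. Therefore
$$\int_r^R\bar f^2\,p\leq\frac C{h^2}\int\big(\bar f'^2+\bar f^2\big)\,p\leq CR^2\,\cE(f)\,.$$
This proves \eqref{eqhardy}, and the upper bound in Theorem \ref{thmLS}.

\subsection{A lower bound from the shadow of the obstacle.} If $hr\leq4d$, Theorem \ref{thmorder} gives $C_{LS}(\mu)\geq2C_P(\mu)\geq cK$. Assume $hr>4d$, and let $\ell=\sqrt{dr/h}\leq r/2$. Write $x=(x_1,\bar x)$. For $s\leq\ell$ let
$$T_s=\{|x|>r,\ x_1<0,\ |\bar x|\leq s\}\,.$$
On $T_\ell$, the marginal density of $\bar x$ is proportional to $e^{-ha}I(a+h)$, where
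$$a=\sqrt{r^2-|\bar x|^2}\,,\qquad I(z)=\int_0^\infty e^{-u^2/2-zu}\,du\,.$$
Here $0\leq r-a\leq d/h\leq r/4$. Moreover $I(z)$ decreases and $zI(z)$ increases. So this density varies by a factor at most $2e^d$, and $\mu(T_\ell)\leq(2e)^d\mu(T_{\ell/2})$. Cutting $[\ell/2,\ell]$ into $d$ equal parts, we find $s$ and $s'=s+\frac\ell{2d}\leq\ell$ with $\mu(T_{s'})\leq2e\,\mu(T_s)$.

Let $f$ be equal to $1$ on $T_s$, to $0$ outside $T_{s'}$, and affine in $|\bar x|$ in between. It belongs to $H^1(\mu)$, because $T_\ell$ stays away from $\{x_1=0\}$. We have
$$\cE(f)\leq8e\,\frac{dh}r\,\mu(f^2)\,,\qquad\Ent_\mu(f^2)\geq\mu(f^2)\,\log\frac1{\mu(x_1<0)}\,,$$
the second inequality being Jensen's.

Let $\mu_0$ be the measure corresponding to $h=0$. Then
$$\frac1{\mu(x_1<0)}\geq\mu_0(e^{hx_1})=\mu_0\big(Z(h\rho)\big)\,.$$
As $Z$ increases, the right side is at least its value $e^{h^2/2}$ in the absence of an obstacle. It is also at least $Z(hr)$, and $\log Z(hr)\geq\frac{hr}2\,m(\frac{hr}2)\geq\frac{hr}3$ by Lemma \ref{lemmom}. So its logarithm is at least $h(r+h)/5$, and
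$$C_{LS}(\mu)\geq\frac{r(r+h)}{40\,e\,d}\geq cK\,.$$
This completes the proof of Theorem \ref{thmLS}.\qed

\begin{thebibliography}{BCGM18}

\bibitem[Amo74]{Amos} D. E. Amos. Computation of modified Bessel functions and their ratios. \emph{Math. Comp.} 28 (1974).

\bibitem[BGL14]{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem[Bob03]{Bob} S. G. Bobkov. Spectral gap and concentration for some spherically symmetric probability measures. In \emph{Geometric aspects of functional analysis}, Lecture Notes in Math. 1807. Springer, 2003.

\bibitem[BCGM13]{BCGM} E. Boissard, P. Cattiaux, A. Guillin and L. Miclo. Ornstein-Uhlenbeck pinball: I. Poincar\'e inequalities in a punctured domain. arXiv:1309.0986, 2013.

\bibitem[BCGM18]{BCGM18} E. Boissard, P. Cattiaux, A. Guillin and L. Miclo. Ornstein-Uhlenbeck pinball and the Poincar\'e inequality in a punctured domain. In \emph{S\'eminaire de Probabilit\'es XLIX}, 1--55. Springer, 2018.

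\bibitem[BJ23]{BJ} M. Bonnefont and A. Joulin. A note on the spectral gap for log-concave probability measures on convex bodies. arXiv:2302.05207.

\bibitem[BJM16]{BJM} M. Bonnefont, A. Joulin and Y. Ma. Spectral gap for spherically symmetric log-concave probability measures, and beyond. \emph{J. Funct. Anal.} 270 (2016).

\bibitem[CGW19]{CGW} P. Cattiaux, A. Guillin and L. Wu. Poincar\'e and logarithmic Sobolev inequalities for nearly radial measures. arXiv:1912.10825.

\bibitem[CW97]{CW} M.-F. Chen and F.-Y. Wang. Estimation of spectral gap for elliptic operators. \emph{Trans. Amer. Math. Soc.} 349 (1997).

\bibitem[GOVW09]{GOVW} N. Grunewald, F. Otto, C. Villani and M. G. Westdickenberg. A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009).

\bibitem[KT13]{KT} A. M. Kulik and T. D. Tymoshkevych. Lift zonoid order and functional inequalities. arXiv:1308.2320.

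\bibitem[LMZ21]{LMZ} B. Li, Y. Ma and Z. Zhang. On the spectral gap of Boltzmann measures on the unit sphere. \emph{Statist. Probab. Lett.} 169 (2021).

\bibitem[Wan14]{Wang} F.-Y. Wang. \emph{Analysis for diffusion processes on Riemannian manifolds}. World Scientific, 2014.

\bibitem[ZQM11]{ZQM} Z. Zhang, B. Qian and Y. Ma. Uniform logarithmic Sobolev inequality for Boltzmann measures with exterior magnetic field over spheres. \emph{Acta Appl. Math.} 116 (2011).

\end{thebibliography}

\end{document}
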